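\documentclass[oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{hypo}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Fc{\mathcal{F}}
\def\Kc{\mathcal{K}}
\def\Nc{\mathcal{N}}
\def\Uc{\mathcal{U}}
\def\Lcc{\mathscr{L}}
\def\Lt{\widetilde{\mathscr{L}}}
\def\ub{\overline{u}}
\def\ud{\overline{u}^\delta}
\def\hg{\mathbf{h}}
\def\pg{\mathbf{p}}
\def\eg{\mathbf{e}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{\underline{#1}}\par\smallskip}

\begin{document}

\begin{center}
{\large\bfseries A short proof of the nonlinear orbital stability of\\ stationary discrete shock profiles for scalar conservation laws}
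\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent Coeuret proved that a spectrally stable stationary discrete profile of a scalar Lax shock is orbitally stable in polynomially weighted $\ell^1$ and $\ell^\infty$ spaces, with algebraic decay rates. We give a short, self-contained proof which does not use the Green's function of the profile. The perturbation is split into a far field, governed by the scheme at the two constant states, and an exponentially localized near field, for which conservation of mass provides a spectral gap. The hypotheses are unchanged, and the four conditions on the exponents reduce to the single inequality $\Gamma\geq 1-1/\mu$, where $\Gamma$ is the weight on the initial perturbation and $2\mu$ is the order of the numerical viscosity.

\section*{Notations}

Sequences are indexed by $\Z$. For $\gamma\geq0$ and $r\in[1,+\infty]$, the space $\ell^r_\gamma$ is defined by the norm $\|h\|_{\ell^r_\gamma}:=\|((1+|j|)^\gamma h_j)_j\|_{\ell^r}$. The difference operator and the mass are
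$$(Dh)_j:=h_j-h_{j+1},\qquad \Sigma(h):=\sum_{j\in\Z}h_j,$$
so that $\Sigma(Dh)=0$ for $h\in\ell^1$. We write $\eg$ for the Dirac mass at $0$, and $\chi_+$, $\chi_-$ for multiplication by the indicator functions of $\{j\geq0\}$, $\{j<0\}$. A scalar is identified with the corresponding constant sequence.

The letters $C,c$ stand for positive constants whose values may change. They may depend on the scheme, the family of profiles and $\Gamma$, but never on time, position or the perturbation.

\tableofcontents

\section{Introduction and main result}

Sections \ref{s:pb} and \ref{s:lin} set out the framework of \cite{Coe24}, with the same numbering of the hypotheses, and review earlier work. The two linear estimates that we need are stated in Section \ref{s:est}, and the stability theorem in Section \ref{s:main}.

\subsection{Setting of the problem}\label{s:pb}

\heading{The conservation law and the shock}

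Let $\Uc\subset\R$ be open and let $f:\Uc\to\R$ be smooth. Two states $u^\pm\in\Uc$ form a stationary Lax shock of $\partial_tu+\partial_xf(u)=0$ when
\begin{equation}\label{lax}
f(u^-)=f(u^+),\qquad f'(u^+)<0<f'(u^-).
\end{equation}
Such a pair is fixed throughout.

\heading{The scheme and its profiles}

Fix integers $p,q\geq1$, a mesh ratio $\nu>0$ with $-q<\nu f'<p$ on $\Uc$, and a smooth numerical flux $F:\Uc^{p+q}\to\R$ such that $F(u,\dots,u)=f(u)$. The scheme is
\begin{equation}\label{scheme}
u^{n+1}=\Nc(u^n),\qquad \Nc(u):=u+D\Phi(u),\qquad \Phi(u)_j:=\nu F(u_{j-p},\dots,u_{j+q-1}).
\end{equation}
Its fixed points that connect $u^-$ to $u^+$ are the stationary discrete shock profiles.

\begin{hypo}[Family of profiles]\label{H1}
A continuous family $(\ud)_{\delta\in I}$ in $\Uc^\Z$ is given, where $I\ni0$ is an open interval, with $\Nc(\ud)=\ud$ and $\ud_j\to u^\pm$ as $j\to\pm\infty$. We set $\ub:=\ub^0$.
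\end{hypo}

\begin{hypo}[Localization]\label{H2}
The values $\ud_j$ stay in a compact subset of $\Uc$, and for some $c_0>0$,
$$|\ub_{\pm j}-u^\pm|\leq Ce^{-c_0j}\quad(j\in\N),\qquad |\ud_j-\ub_j|\leq C|\delta|e^{-c_0|j|}\quad(j\in\Z,\ \delta\in I).$$
\end{hypo}

\begin{hypo}[Mass]\label{H3}
The continuous function $M(\delta):=\Sigma(\ud-\ub)$ is injective on $I$, and $|\delta|\leq C|M(\delta)|$.
\end{hypo}

\heading{Earlier work and aim of the article}

Orbital stability means that the solution issued from a small perturbation $\ub+\hg$ exists for all times and approaches the family $(\ud)$. Since the scheme is conservative, the expected limit is the profile with $M(\delta)=\Sigma(\hg)$. The classical results, surveyed in \cite{Ser07}, fall into several groups.
\begin{itemize}
\item Jennings \cite{Jen74} treats monotone scalar schemes.
\item Liu and Xin \cite{LX93} and Michelson \cite{Mic02} treat weak shocks of systems.
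\item Smyrlis \cite{Smy90} treats the Lax--Wendroff scheme in exponentially weighted spaces. Liu and Wang \cite{LW97} obtain algebraic rates for the scalar Lax--Friedrichs scheme through time-dependent weights.
\end{itemize}
Coeuret \cite{Coe24} deduced nonlinear stability from spectral stability, for scalar shocks of any amplitude and a large class of dissipative schemes. Following the program of Zumbrun and Howard \cite{ZH98}, that proof starts from a pointwise description of the Green's function of the profile and of its discrete derivative. This description is the main theorem of the separate article \cite{Coe23}, which builds on \cite{God03}. It is then converted into weighted semigroup bounds, which feed a nonlinear induction. Coulombel and Faye \cite{CF24} take the same route for the Lax--Wendroff scheme.

Our aim is to prove the theorem of \cite{Coe24} directly from its hypotheses.

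\subsection{The linearized scheme and spectral stability}\label{s:lin}

Let $\Lcc:=\Nc'(\ub)$ and $L_\pm:=\Nc'(u^\pm)$, where $\Nc'(u)=Id+D\Phi'(u)$. These operators have the form
$$(\Lcc h)_j=\sum_{k=-p}^qa_{j,k}h_{j+k},\qquad (L_\pm h)_j=\sum_{k=-p}^qa^\pm_kh_{j+k},$$
with $a_{j,k}\to a_k^\pm$ as $j\to\pm\infty$. Put $\Fc^\pm(\kappa):=\sum_ka_k^\pm\kappa^k$ and $\alpha^\pm:=\nu f'(u^\pm)$. By \eqref{lax}, $\alpha^+<0<\alpha^-$.

\begin{hypo}[Numerical viscosity]\label{H4}
One has $|\Fc^\pm(\kappa)|<1$ for $|\kappa|=1$, $\kappa\neq1$. Moreover, for an integer $\mu\geq1$ and numbers $\beta^\pm$ with $\operatorname{Re}\beta^\pm>0$,
$$\Fc^\pm(e^{i\xi})=\exp\big(-i\alpha^\pm\xi-\beta^\pm\xi^{2\mu}+O(|\xi|^{2\mu+1})\big)\quad\text{as }\xi\to0.$$
\end{hypo}

From now on,
$$\theta:=\frac1{2\mu}\in\Big(0,\frac12\Big].$$
Spectral stability consists of the next two assumptions.

\begin{hypo}\label{H5}
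If $|z|\geq1$ and $z\neq1$, then $z$ is not an eigenvalue of $\Lcc$ on $\ell^2$.
\end{hypo}

\begin{hypo}\label{H6}
The Evans function satisfies $\mathrm{Ev}(1)=0$ and $\mathrm{Ev}'(1)\neq0$.
\end{hypo}

\heading{Technical assumptions and definition of the Evans function}

The last two hypotheses enter this article only through the definition of $\mathrm{Ev}$.

\begin{hypo}\label{H7}
None of the coefficients $a_{j,-p}$, $a_{j,q}$, $a^\pm_{-p}$, $a^\pm_q$ vanishes.
\end{hypo}

\begin{hypo}\label{H8}
Each of $\Fc^+-1$ and $\Fc^--1$ has $p+q$ distinct zeros in $\C\setminus\{0\}$.
\end{hypo}

The equation $\Lcc h=zh$ is then a recurrence of order $p+q$, and a solution can be identified with its values at $-p,\dots,q-1$. By definition \cite{God03,Ser07,Coe23},
$$\mathrm{Ev}(z)=\det\mathbb W(z),$$
where the square matrix $\mathbb W(z)$ is holomorphic near $z=1$. For $|z|>1$, its first $p$ columns are a basis of the solutions that decay at $+\infty$, and its last $q$ columns are a basis of those that decay at $-\infty$. For a scalar Lax shock this description remains valid at $z=1$. Indeed, by the signs of $\alpha^\pm$, the only root of $\Fc^\pm(\kappa)=z$ that reaches the unit circle as $z\to1$ belongs to a mode that grows at $\pm\infty$ when $|z|>1$.

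\subsection{Two linear estimates}\label{s:est}

\heading{Far from the shock}

Fix $\Gamma\geq0$. Waves travel towards the shock, so distance to the shock can be exchanged for time. We build this exchange into a norm: for $n\in\N$, let
$$\rho_n(j):=1+n+|j|,\qquad \|h\|_{(n)}:=\|\rho_n^\Gamma h\|_{\ell^1}+(1+n)^\theta\|\rho_n^\Gamma h\|_{\ell^\infty}.$$
Clearly $\|h\|_{(0)}\leq2\|h\|_{\ell^1_\Gamma}$ and $\|h\|_{(n+1)}\leq C\|h\|_{(n)}$. For $0\leq\gamma\leq\Gamma$, the inequality $\rho_n(j)^\Gamma\geq(1+|j|)^\gamma(1+n)^{\Gamma-\gamma}$ gives
\begin{equation}\label{trade}
\|h\|_{\ell^1_\gamma}\leq\frac{\|h\|_{(n)}}{(1+n)^{\Gamma-\gamma}},\qquad \|h\|_{\ell^\infty_\gamma}\leq\frac{\|h\|_{(n)}}{(1+n)^{\Gamma-\gamma+\theta}}.
\end{equation}
The first estimate involves constant coefficients only.

\begin{prop}\label{P1}
For $d\in\{0,1\}$, $m,t\in\N$ and $h\in\ell^1_\Gamma$,
$$\|\chi_\pm L_\pm^tD^d\chi_\pm h\|_{(m+t)}\leq C(1+t)^{-d\theta}\|h\|_{(m)}.$$
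\end{prop}

\heading{Near the shock}

For $\eta>0$, let $X$ be the space defined by the norm $\|w\|_X:=\|(e^{\eta|j|}w_j)_j\|_{\ell^2}$. It embeds continuously in every $\ell^r_\gamma$, and $\|w\|_{\ell^\infty}\leq\|w\|_X$. We remove the eigenvalue $1$ of $\Lcc$ by a rank-one correction:
\begin{equation}\label{Lt}
\Lt w:=\Lcc w-\Sigma(w)\,\eg.
\end{equation}

\begin{prop}\label{P2}
There exist $\eta\in(0,c_0)$ and $\lambda\in(0,1)$ such that $\|\Lt^nw\|_X\leq C\lambda^n\|w\|_X$ for all $n\in\N$ and $w\in X$.
\end{prop}

\subsection{Main result}\label{s:main}

\begin{theorem}\label{Th}
Assume Hypotheses \ref{H1}--\ref{H8} and let $\Gamma\geq1-1/\mu$. There exist $\varepsilon,C_0>0$ such that the following holds for every real sequence $\hg$ with $\|\hg\|_{\ell^1_\Gamma}<\varepsilon$.
\begin{itemize}
\item Exactly one $\delta\in I$ satisfies $M(\delta)=\Sigma(\hg)$.
\item The solution of \eqref{scheme} with $u^0=\ub+\hg$ exists for all $n\in\N$.
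\item For all $n\in\N$ and $\gamma\in[0,\Gamma]$,
\begin{equation}\label{rates}
\|u^n-\ud\|_{\ell^1_\gamma}\leq\frac{C_0\|\hg\|_{\ell^1_\Gamma}}{(1+n)^{\Gamma-\gamma}},\qquad
\|u^n-\ud\|_{\ell^\infty_\gamma}\leq\frac{C_0\|\hg\|_{\ell^1_\Gamma}}{(1+n)^{\min(\Gamma,\,\Gamma-\gamma+\theta)}}.
\end{equation}
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1]{Coe24}, as Section \ref{s:param} shows.

The proof writes $u^n=\ud+v^n+w^n$. The far field $v^n$ is constructed first, from the schemes at the states $u^\pm$, and does not depend on the profile. The error made by using $v^n$ around the profile is exponentially localized in space. It drives the near field $w^n$, which therefore lies in $X$ and inherits the decay of $v^n$ by Proposition \ref{P2}.

\heading{Origin of the ideas, novelties and limitations}

\begin{itemize}
\item The decomposition into two far fields and a near field is due, for scalar viscous shocks, to Beck and Wayne \cite{BW08}. It is the closest precedent for our method. Opening a spectral gap with an exponential weight goes back to Sattinger \cite{Sat76}, and to \cite{Smy90} for discrete profiles. The exchange of spatial for temporal decay appears in \cite{KM85,JGK93,LW97}.
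\item The remaining tools are standard. The correction \eqref{Lt} is Wielandt's deflation. The kernel bound \eqref{kernel} is a weak form of known estimates for convolution powers \cite{Tho65,DSC14,CF22}, which we reprove. The far-field iteration is in the style of Kato \cite{Kat84}. As in \cite{Coe24}, we choose $\delta$ by the mass at the outset and still linearize at $\ub$.
\item Our contribution is to combine these ideas so that each field is controlled by one norm and one Duhamel formula. Neither the Green's function theorem of \cite{Coe23} nor any lemma of \cite{Coe24} is used. The range of exponents also widens: for $\mu=1$ every $\Gamma\geq0$ is allowed, whereas the conditions of \cite{Coe24} force $\Gamma\geq1/4$.
\item The argument needs all characteristics to enter the shock. Unlike the analysis in \cite{Coe23}, it does not cover Lax shocks of systems, and it gives no asymptotic expansion of the Green's function.
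\end{itemize}

\subsection{Plan of the article}

Section \ref{s:param} recovers the statement of \cite{Coe24} from Theorem \ref{Th}. Section \ref{s:nl} proves Theorem \ref{Th} from Propositions \ref{P1} and \ref{P2}, which are established in Section \ref{s:proofs}.

\section{Choices of parameters in Theorem \ref{Th}}\label{s:param}

In \cite{Coe24}, a triplet $(a,b,c)$ of nonnegative numbers is said to satisfy (H) if
$$b-c\geq1-a\ \text{ when }a<1,\qquad b-c>0\ \text{ when }a=1,\qquad b-c\geq0\ \text{ when }a>1.$$
The theorem there concerns nonnegative parameters $\gamma_1,\gamma_\infty,\pg_1,\pg_\infty$ subject to four conditions (C1)--(C4). The first one reads
\begin{equation}\tag{C1}\label{C1}
(\pg_1+\pg_\infty,\ \gamma_\infty+\theta,\ \pg_1)\ \text{ satisfies (H)}.
\end{equation}
The following corollary is that theorem with the assumptions (C2)--(C4) deleted.

\begin{coro}
Assume Hypotheses \ref{H1}--\ref{H8} and \eqref{C1}, and set
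$$\Gamma:=\max(\pg_1+\gamma_1,\ \pg_\infty+\gamma_\infty-\theta,\ \pg_\infty,\ \gamma_\infty).$$
Then the conclusions of Theorem \ref{Th} hold. In particular, for all $n\in\N$,
$$\|u^n-\ud\|_{\ell^1_{\gamma_1}}\leq\frac{C_0\|\hg\|_{\ell^1_\Gamma}}{(1+n)^{\pg_1}},\qquad
\|u^n-\ud\|_{\ell^\infty_{\gamma_\infty}}\leq\frac{C_0\|\hg\|_{\ell^1_\Gamma}}{(1+n)^{\pg_\infty}}.$$
\end{coro}

\begin{proof}
Each case of (H) implies $a+b-c\geq1$. Thus \eqref{C1} gives $\pg_\infty+\gamma_\infty+\theta\geq1$, whence $\Gamma\geq1-2\theta=1-1/\mu$. By the definition of $\Gamma$, both $\gamma_1$ and $\gamma_\infty$ lie in $[0,\Gamma]$, and
$$\pg_1\leq\Gamma-\gamma_1,\qquad \pg_\infty\leq\min(\Gamma,\Gamma-\gamma_\infty+\theta).$$
It remains to apply \eqref{rates}.
\end{proof}

\section{Proof of the nonlinear orbital stability}\label{s:nl}

We take Propositions \ref{P1} and \ref{P2} for granted in this section. We write $E:=\|\hg\|_{\ell^1_\Gamma}$, which is assumed small.

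\subsection{Preliminary observations}

\heading{Choice of the limiting profile}

The function $M$ is continuous and injective, and $M(0)=0$, so $M(I)$ is a neighborhood of $0$. Since $|\Sigma(\hg)|\leq E$, there is a unique $\delta$ with $M(\delta)=\Sigma(\hg)$. By Hypotheses \ref{H2} and \ref{H3} and the inequality $\eta<c_0$,
\begin{equation}\label{delta}
|\delta|+\|\ud-\ub\|_X\leq CE.
\end{equation}

\heading{Control of the nonlinear terms}

Choose $R>0$ so that the closed $R$-neighborhood $\Kc$ of the compact set $\{\ub_j:j\in\Z\}\cup\{u^\pm\}$ lies in $\Uc$. Put $[h]_j:=\sum_{k=-p}^q|h_{j+k}|$. The first derivatives of $F$ are bounded and Lipschitz on $\Kc^{p+q}$. Hence, for $u,\tilde u\in\Kc^\Z$,
\begin{equation}\label{lip}
|(\Nc'(u)h)_j|\leq C[h]_j,\qquad \big|\big((\Nc'(u)-\Nc'(\tilde u))h\big)_j\big|\leq C[u-\tilde u]_j\,[h]_j,
\end{equation}
and the same bounds hold for $\Phi'$. A bounded shift of $j$ changes our weights by a bounded factor, so $\|[h]\|_{(n)}\leq C\|h\|_{(n)}$ and $\|[h]\|_X\leq C\|h\|_X$.

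\heading{An induction principle}

We will twice meet nonnegative numbers $x_n$ such that, for a fixed constant $C_*$,
\begin{equation}\label{boot}
\begin{gathered}
x_0\leq C_*E,\\
x_n\leq R/2\quad\Longrightarrow\quad x_{n+1}\text{ is defined and }x_{n+1}\leq C_*(E+x_n^2).
\end{gathered}
\end{equation}
If $4C_*^2E\leq1$ and $4C_*E\leq R$, induction shows that every $x_n$ is defined and that $x_n\leq2C_*E$.

\subsection{The far field}

\begin{lemma}\label{far}
For $E$ small, there are real sequences $v^n$, $n\in\N$, with $v^0=\hg$ and $\|v^n\|_{(n)}\leq CE$, such that
\begin{equation}\label{outside}
v_j^{n+1}=\begin{cases}\Nc(u^++v^n)_j-u^+&\text{if }j\geq p,\\ \Nc(u^-+v^n)_j-u^-&\text{if }j<-q.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $\|v\|_{\ell^\infty}\leq R$, let $Q_\pm(v):=\Phi(u^\pm+v)-\Phi(u^\pm)-\Phi'(u^\pm)v$, so that
$$\Nc(u^\pm+v)-u^\pm=L_\pm v+DQ_\pm(v).$$
Define recursively
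$$y^0_\pm:=\chi_\pm\hg,\qquad v^n:=\chi_+y^n_++\chi_-y^n_-,\qquad y_\pm^{n+1}:=L_\pm y_\pm^n+D\chi_\pm Q_\pm(v^n).$$
If $j\geq p$, the stencil $\{j-p,\dots,j+q\}$ lies in $\{j\geq0\}$, where $y_+^n=v^n$ and $\chi_+=1$. This gives the first line of \eqref{outside}, and the second is obtained in the same way.

Let $x_n:=\max_{m\leq n}\|v^m\|_{(m)}$, so that $x_0\leq2E$. Suppose $x_n\leq R/2$. Then $v^{n+1}$ is defined, and Duhamel's formula reads
$$v^{n+1}=\sum_\pm\Big(\chi_\pm L_\pm^{n+1}\chi_\pm\hg+\sum_{m=0}^n\chi_\pm L_\pm^{n-m}D\chi_\pm Q_\pm(v^m)\Big).$$
By \eqref{lip}, $|Q_\pm(v)_j|\leq C[v]_j^2$. Using \eqref{trade} with $\gamma=0$ and then $\Gamma\geq1-2\theta$, we get for $m\leq n$
$$\|Q_\pm(v^m)\|_{(m+1)}\leq C\|v^m\|_{\ell^\infty}\|v^m\|_{(m)}\leq\frac{Cx_n^2}{(1+m)^{\Gamma+\theta}}\leq\frac{Cx_n^2}{(1+m)^{1-\theta}}.$$
Proposition \ref{P1} now yields
$$\|v^{n+1}\|_{(n+1)}\leq CE+Cx_n^2\sum_{m=0}^n\frac1{(n+1-m)^\theta(1+m)^{1-\theta}}.$$
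The sum is at most $\int_0^{n+1}(n+1-s)^{-\theta}s^{\theta-1}\,ds=\pi/\sin(\pi\theta)$. Thus \eqref{boot} holds, and $x_n\leq CE$ for all $n$.
\end{proof}

\subsection{The near field}

By Lemma \ref{far} and \eqref{trade},
\begin{equation}\label{vsmall}
\|v^m\|_{\ell^\infty}\leq\|v^m\|_{\ell^1}\leq CE(1+m)^{-\Gamma}\qquad(m\in\N).
\end{equation}
In view of \eqref{delta}, we may take $E$ so small that $\|\ud-\ub\|_{\ell^\infty}+\|v^m\|_{\ell^\infty}\leq R/2$ for all $m$.

\begin{lemma}\label{near}
For $E$ small, the solution $u^n$ exists for all $n$, and $w^n:=u^n-\ud-v^n$ satisfies $\|w^n\|_X\leq CE(1+n)^{-\Gamma}$.
\end{lemma}

\begin{proof}
Let $x_n:=\max_{m\leq n}(1+m)^\Gamma\|w^m\|_X$. Since $w^0=\ub-\ud$, \eqref{delta} gives $x_0\leq CE$. Suppose that $u^0,\dots,u^n$ exist and that $x_n\leq R/2$. Then $u^n\in\Kc^\Z$, so $u^{n+1}$ exists. For $m\leq n$ we have $w^{m+1}=\Lcc w^m+r^m+S^m$, where
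\begin{align*}
r^m&:=\Nc(\ud+v^m)-\Nc(\ud)-v^{m+1},\\
S^m&:=\Nc(\ud+v^m+w^m)-\Nc(\ud+v^m)-\Lcc w^m.
\end{align*}
All the arguments of $\Nc'$ below belong to $\Kc^\Z$.

\smallskip\noindent\textit{The term $r^m$.} For $j\geq p$ (upper sign) and $j<-q$ (lower sign), \eqref{outside} gives
$$r_j^m=\int_0^1\Big(\big(\Nc'(\ud+sv^m)-\Nc'(u^\pm+sv^m)\big)v^m\Big)_j\,ds.$$
Hence $|r_j^m|\leq Ce^{-c_0|j|}\|v^m\|_{\ell^\infty}$, by \eqref{lip} and Hypothesis \ref{H2}. At the remaining $p+q$ indices, $|r_j^m|\leq C\|v^m\|_{\ell^\infty}+\|v^{m+1}\|_{\ell^\infty}$. As $\eta<c_0$, \eqref{vsmall} implies
$$\|r^m\|_X\leq CE(1+m)^{-\Gamma}.$$

\smallskip\noindent\textit{The term $S^m$.} We have $S^m=\int_0^1\big(\Nc'(\ud+v^m+sw^m)-\Nc'(\ub)\big)w^m\,ds$. By \eqref{lip}, \eqref{delta} and \eqref{vsmall},
$$\|S^m\|_X\leq C(E+x_n)\|w^m\|_X\leq C(E+x_n^2)(1+m)^{-\Gamma},$$
where we used $x_n\leq R/2$ to absorb $Ex_n$.

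\smallskip\noindent\textit{The mass.} The choice of $\delta$ means that $\Sigma(u^0-\ud)=0$. This mass is conserved, because $u^{m+1}-u^m=D(\Phi(u^m)-\Phi(\ud))$ and $\Phi(u^m)-\Phi(\ud)\in\ell^1$. Therefore $\Sigma(w^m)=-\Sigma(v^m)$, and \eqref{Lt} gives
$$w^{m+1}=\Lt w^m+r^m+S^m-\Sigma(v^m)\,\eg.$$
By \eqref{vsmall}, the last term is also bounded in $X$ by $CE(1+m)^{-\Gamma}$.

\smallskip
Duhamel's formula and Proposition \ref{P2} now yield
$$\|w^{n+1}\|_X\leq C\lambda^{n+1}E+C(E+x_n^2)\sum_{m=0}^n\frac{\lambda^{n-m}}{(1+m)^\Gamma}\leq\frac{C(E+x_n^2)}{(2+n)^\Gamma}.$$
The last step uses $2+n\leq(1+m)(2+n-m)$ and $\sum_{t\geq0}\lambda^t(2+t)^\Gamma<\infty$. Thus \eqref{boot} holds, and $x_n\leq CE$ for all $n$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Th}}

The first two assertions have been proved. For the third, write $u^n-\ud=v^n+w^n$ and let $\gamma\in[0,\Gamma]$. Lemma \ref{far} and \eqref{trade} give
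$$\|v^n\|_{\ell^1_\gamma}\leq CE(1+n)^{-(\Gamma-\gamma)},\qquad\|v^n\|_{\ell^\infty_\gamma}\leq CE(1+n)^{-(\Gamma-\gamma+\theta)}.$$
Lemma \ref{near} gives
$$\|w^n\|_{\ell^\infty_\gamma}\leq\|w^n\|_{\ell^1_\gamma}\leq\|w^n\|_{\ell^1_\Gamma}\leq C\|w^n\|_X\leq CE(1+n)^{-\Gamma}.$$
Adding these bounds proves \eqref{rates}.\qed

\section{Proof of the linear estimates}\label{s:proofs}

Both propositions come from one bound on the symbols: there is $\sigma_0>0$ such that
\begin{equation}\label{symbol}
\big|\Fc^\pm(e^{i(\xi+i\sigma)})\big|\leq\exp\big(\alpha^\pm\sigma-c\,\xi^{2\mu}+C\sigma^{2\mu}\big)\qquad\text{for }|\xi|\leq\pi,\ |\sigma|\leq\sigma_0.
\end{equation}
To prove it, drop the sign $\pm$ and put $\zeta=\xi+i\sigma$. The function $\log\Fc(e^{i\zeta})$ is holomorphic near $0$, so the expansion in Hypothesis \ref{H4} holds for complex $\zeta$. Its real part is therefore at most
$$\alpha\sigma-(\operatorname{Re}\beta)\,\xi^{2\mu}+C|\sigma|(|\xi|+|\sigma|)^{2\mu-1}+C|\zeta|^{2\mu+1}.$$
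Young's inequality gives \eqref{symbol} for $|\xi|,|\sigma|\leq\xi_0$, with $\xi_0$ small. On the compact set $\xi_0\leq|\xi|\leq\pi$ we have $|\Fc(e^{i\xi})|<1$. By continuity, $e^{-\alpha\sigma}|\Fc(e^{i\zeta})|\leq e^{-c}$ there for small $|\sigma|$. This completes the proof of \eqref{symbol}.

\subsection{Proof of Proposition \ref{P1}}

Fix a sign, drop it from the notation, and put $\tau:=1+t$.

\heading{The kernel}

The operator $L^tD^d$ is the convolution with
$$G(l)=\frac1{2\pi}\int_{-\pi}^\pi e^{il\xi}(1-e^{i\xi})^d\,\Fc(e^{i\xi})^t\,d\xi,\qquad l\in\Z.$$
The integrand is entire and $2\pi$-periodic, so we may replace $\xi$ by $\xi+i\sigma$. Take $|\sigma|=\sigma_0\tau^{-\theta}$, with the sign of $l-\alpha t$, and set $Y(l):=|l-\alpha t|/\tau^\theta$. Since $t\sigma^{2\mu}\leq C$, \eqref{symbol} gives
\begin{equation}\label{kernel}
|G(l)|\leq Ce^{-\sigma(l-\alpha t)}\int_{-\pi}^\pi(|\xi|+\tau^{-\theta})^de^{-ct\xi^{2\mu}}\,d\xi\leq C\tau^{-(d+1)\theta}e^{-\sigma_0Y(l)}.
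\end{equation}

\heading{The weights}

Let $j$ and $k$ both lie in the half-line selected by $\chi$, and write $Y=Y(j-k)$. Then $j$, $k$ and $-\alpha$ have the same sign, zero being allowed for $j$ and $k$. Thus $|j|+|\alpha|t=|j-\alpha t|$, and since $\theta\leq1/2$,
$$|j|+|\alpha|t\leq|k|+Y\tau^{1/2}\leq|k|+\frac{|\alpha|}2(1+t)+\frac{Y^2}{2|\alpha|}.$$
It follows that $|j|+t\leq C(1+|k|+Y^2)$, and so
\begin{equation}\label{weight}
\rho_{m+t}(j)\leq C\rho_m(k)(1+Y^2).
\end{equation}

\heading{Conclusion}

Put $g(l):=\tau^{-\theta}e^{-\sigma_0Y(l)/2}$ and $H:=\rho_m^\Gamma|h|$. The factor $(1+Y^2)^\Gamma$ from \eqref{weight} is absorbed by half of the exponential in \eqref{kernel}. Hence, pointwise,
$$\rho_{m+t}^\Gamma\,|\chi L^tD^d\chi h|\leq C\tau^{-d\theta}\,g*H.$$
We have $\|g\|_{\ell^1}\leq C$ and $\|g\|_{\ell^\infty}\leq\tau^{-\theta}$. Therefore $\|g*H\|_{\ell^1}\leq C\|H\|_{\ell^1}$, and
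\begin{align*}
(1+m+t)^\theta\|g*H\|_{\ell^\infty}&\leq(1+m)^\theta\|g*H\|_{\ell^\infty}+\tau^\theta\|g*H\|_{\ell^\infty}\\
&\leq C(1+m)^\theta\|H\|_{\ell^\infty}+\|H\|_{\ell^1}.
\end{align*}
Both right-hand sides are at most $C\|h\|_{(m)}$, which proves the proposition.\qed

\subsection{Proof of Proposition \ref{P2}}

Fix $0<\eta<\min(c_0,\sigma_0)$ so small that $C\eta^{2\mu}<\eta\min(|\alpha^+|,|\alpha^-|)$, where $C$ is the constant in \eqref{symbol}. By the spectral radius formula, it suffices to show that $z-\Lt$ is invertible on $X$ whenever $|z|\geq1$.

\heading{Reduction to eigenvalues}

Let $T:=e^{\eta|\cdot|}\Lt e^{-\eta|\cdot|}$, acting on $\ell^2$. Up to an operator of rank one, $T$ is the band matrix with entries $a_{j,k}e^{\eta(|j|-|j+k|)}$, and these tend to $a^\pm_ke^{\mp\eta k}$ as $j\to\pm\infty$. Let $A_\pm$ be the convolution operators with these limiting coefficients. Their symbols are $\Fc^\pm(e^{i(\xi\pm i\eta)})$, so Plancherel's theorem and \eqref{symbol} give
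$$\|A_\pm\|_{\ell^2\to\ell^2}\leq\exp\big(-|\alpha^\pm|\eta+C\eta^{2\mu}\big)<1.$$
The orthogonal direct sum $A:=\chi_+A_+\chi_++\chi_-A_-\chi_-$ thus has norm less than $1$. Moreover $T-A$ is compact, being the sum of a rank-one operator and a band matrix whose entries vanish at infinity. For $|z|\geq1$, the operator $z-T$ is then a compact perturbation of the invertible operator $z-A$. By the Fredholm alternative, it is invertible if it is injective.

\heading{Absence of eigenvalues}

Let $w\in X$ satisfy $\Lt w=zw$ with $|z|\geq1$. Since $\Lcc=Id+D\Phi'(\ub)$ preserves mass, $\Sigma(\Lt w)=0$. Hence
$$\Sigma(w)=0\qquad\text{and}\qquad\Lcc w=zw.$$
If $z\neq1$, Hypothesis \ref{H5} gives $w=0$. For $z=1$ we make two observations.

\begin{itemize}
\item \textit{The kernel of $\Lcc-Id$ in $\ell^2$ has dimension at most one.} Its elements decay at both ends, so they lie in the span of the first $p$ columns of $\mathbb W(1)$ and in the span of the last $q$. Two independent elements would force $\operatorname{rank}\mathbb W(1)\leq p+q-2$. All cofactors of $\mathbb W(1)$ would then vanish, and so would $\mathrm{Ev}'(1)$, contrary to Hypothesis \ref{H6}.

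\item \textit{This kernel contains a sequence of nonzero mass} (the Liu--Majda condition). By Hypothesis \ref{H2}, the quotients $V^\delta:=(\ud-\ub)/\delta$ satisfy $|V_j^\delta|\leq Ce^{-c_0|j|}$. Along some sequence $\delta\to0$ they converge pointwise, and hence in $\ell^1$, to a limit $V$. Dividing $\Nc(\ud)-\Nc(\ub)=\ud-\ub$ by $\delta$ and passing to the limit gives $\Lcc V=V$. By Hypothesis \ref{H3}, $|\Sigma(V)|=\lim|M(\delta)/\delta|>0$.
\end{itemize}

So $w$ is a multiple of $V$, and $\Sigma(w)=0$ forces $w=0$. This proves Proposition \ref{P2} and completes the proof of Theorem \ref{Th}.\qed

\begin{thebibliography}{DSC14}

\bibitem[BW08]{BW08} M. Beck and C. E. Wayne. Invariant manifolds and the stability of traveling waves in scalar viscous conservation laws. \textit{J. Differential Equations} 244 (2008), 87--116.

\bibitem[Coe23]{Coe23} L. Coeuret. Linear stability of discrete shock profiles for systems of conservation laws. arXiv:2311.02507.

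\bibitem[Coe24]{Coe24} L. Coeuret. Nonlinear orbital stability of stationary discrete shock profiles for scalar conservation laws. arXiv:2409.18930.

\bibitem[CF22]{CF22} J.-F. Coulombel and G. Faye. Generalized Gaussian bounds for discrete convolution powers. arXiv:2012.09437.

\bibitem[CF24]{CF24} J.-F. Coulombel and G. Faye. Nonlinear orbital stability of stationary shock profiles for the Lax--Wendroff scheme. arXiv:2411.13094.

\bibitem[DSC14]{DSC14} P. Diaconis and L. Saloff-Coste. Convolution powers of complex functions on $\Z$. \textit{Math. Nachr.} 287 (2014), 1106--1130.

\bibitem[God03]{God03} P. Godillon. Green's function pointwise estimates for the modified Lax--Friedrichs scheme. \textit{M2AN Math. Model. Numer. Anal.} 37 (2003), 1--39.

\bibitem[Jen74]{Jen74} G. Jennings. Discrete shocks. \textit{Comm. Pure Appl. Math.} 27 (1974), 25--37.

\bibitem[JGK93]{JGK93} C. K. R. T. Jones, R. Gardner and T. Kapitula. Stability of travelling waves for non-convex scalar viscous conservation laws. \textit{Comm. Pure Appl. Math.} 46 (1993), 505--526.

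\bibitem[Kat84]{Kat84} T. Kato. Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions. \textit{Math. Z.} 187 (1984), 471--480.

\bibitem[KM85]{KM85} S. Kawashima and A. Matsumura. Asymptotic stability of traveling wave solutions of systems for one-dimensional gas motion. \textit{Comm. Math. Phys.} 101 (1985), 97--127.

\bibitem[LW97]{LW97} H. Liu and J. Wang. Decay rate for perturbations of stationary discrete shocks for convex scalar conservation laws. \textit{Math. Comp.} 66 (1997), 69--84.

\bibitem[LX93]{LX93} J.-G. Liu and Z. Xin. Nonlinear stability of discrete shocks for systems of conservation laws. \textit{Arch. Rational Mech. Anal.} 125 (1993), 217--256.

\bibitem[Mic02]{Mic02} D. Michelson. Stability of discrete shocks for difference approximations to systems of conservation laws. \textit{SIAM J. Numer. Anal.} 40 (2002), 820--871.

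\bibitem[Sat76]{Sat76} D. H. Sattinger. On the stability of waves of nonlinear parabolic systems. \textit{Adv. Math.} 22 (1976), 312--355.

\bibitem[Ser07]{Ser07} D. Serre. Discrete shock profiles: existence and stability. In \textit{Hyperbolic Systems of Balance Laws}, Lecture Notes in Math. 1911, Springer, 2007, 79--158.

\bibitem[Smy90]{Smy90} Y. S. Smyrlis. Existence and stability of stationary profiles of the LW scheme. \textit{Comm. Pure Appl. Math.} 43 (1990), 509--545.

\bibitem[Tho65]{Tho65} V. Thom\'ee. Stability of difference schemes in the maximum-norm. \textit{J. Differential Equations} 1 (1965), 273--292.

\bibitem[ZH98]{ZH98} K. Zumbrun and P. Howard. Pointwise semigroup methods and stability of viscous shock waves. \textit{Indiana Univ. Math. J.} 47 (1998), 741--871.

\end{thebibliography}

\end{document}
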